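\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainlemma}{Main Lemma for $j$}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{section}{part}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dmax}{\delta_{\max}}

\title{A Short Proof of the Finiteness Principles\\ for Smooth Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper gives a short proof of the finiteness principles of Fefferman,
Israel and Luli \cite{FIL}, and of the theorem on shape fields that lies
behind them. Apart from calculus, linear algebra and elementary compactness,
we use only Helly's theorem.

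Integers $m,n,D\geq1$ are fixed throughout. We use the Euclidean norm on
$\R^n$ and the maximum norm on $\R^D$. A map $F:\R^n\to\R^D$ is in
$C^m(\R^n,\R^D)$ if its derivatives through order $m$ are bounded and
continuous, and in $C^{m-1,1}(\R^n,\R^D)$ if its derivatives through order
$m-1$ are bounded and Lipschitz. Both spaces carry the norm
\[
\|F\|=\max_{|\beta|\leq m}\|\partial^\beta F\|_{L^\infty}.
\]
We omit $\R^D$ from the notation when $D=1$.

The basic finiteness principle says that a function on $E\subset\R^n$ has a
$C^{m-1,1}$ extension of controlled norm, provided its restrictions to
subsets of a certain bounded size do. It was proved by Shvartsman \cite{Sh}
for $m=2$, conjectured in general by Brudnyi and Shvartsman \cite{BS}, and
proved in general by Fefferman \cite{F1}. The next two results, Theorems 3 and
4 of \cite{FIL}, extend it to problems with convex constraints.

\begin{theorem}\label{selection}
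There are constants $k^\#$, $C^\#$, depending only on $m,n,D$, with the
following properties.
\begin{description}
\item[(A) $C^m$ version.] Let $E\subset\R^n$ be finite, and let
$K(x)\subset\R^D$ be convex for $x\in E$. Assume that whenever $S\subset E$
and $\#(S)\leq k^\#$, some $F^S\in C^m(\R^n,\R^D)$ satisfies $\|F^S\|\leq1$
and $F^S(x)\in K(x)$ on $S$. Then some $F\in C^m(\R^n,\R^D)$ satisfies
$\|F\|\leq C^\#$ and $F(x)\in K(x)$ on $E$.
\item[(B) $C^{m-1,1}$ version.] The same is true with $E=\R^n$ and with
$C^{m-1,1}$ in place of $C^m$, provided the sets $K(x)$ are closed.
\end{description}
\end{theorem}

\begin{theorem}\label{nonneg}
There are constants $k^\#$, $C^\#$, depending only on $m,n$, with the
following properties.
\begin{description}
\item[(A) $C^m$ version.] Let $E\subset\R^n$ be finite and let
$f:E\to[0,\infty)$. Assume that whenever $S\subset E$ and $\#(S)\leq k^\#$,
some nonnegative $F^S\in C^m(\R^n)$ with $\|F^S\|\leq1$ agrees with $f$ on
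$S$. Then some nonnegative $F\in C^m(\R^n)$ with $\|F\|\leq C^\#$ agrees with
$f$ on $E$.
\item[(B) $C^{m-1,1}$ version.] The same is true for arbitrary
$E\subset\R^n$, with $C^{m-1,1}$ in place of $C^m$.
\end{description}
\end{theorem}

Both come from a theorem in which the whole Taylor polynomial of $F$ is
constrained. Let $\Po$ be the space of $\R^D$-valued polynomials on $\R^n$ of
degree at most $m-1$, and let $J_xF$ be the Taylor polynomial of order $m-1$
of $F$ at $x$. For $P\in\Po$, $x\in\R^n$ and $\delta>0$, put
\[
|P|_{x,\delta}=\max_{|\beta|\leq m-1}\delta^{|\beta|-m}|\partial^\beta P(x)|.
\]

\begin{definition}[\cite{FIL}]
A \underline{shape field} on a finite set $E\subset\R^n$ is a family
$\Gamma_0$ of possibly empty convex sets $\Gamma_0(x,M)\subset\Po$
($x\in E$, $M>0$) that increase with $M$. It is
\underline{$(C_w,\dmax)$-convex} if
\[
J_x(q_1^2P_1+q_2^2P_2)\in\Gamma_0(x,C_wM)
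\]
whenever $0<\delta\leq\dmax$, $P_1,P_2\in\Gamma_0(x,M)$,
$|P_1-P_2|_{x,\delta}\leq M$, and $q_1,q_2$ are real polynomials of degree at
most $m-1$ with $J_x(q_1^2+q_2^2)=1$ and
$|\partial^\beta q_i(x)|\leq\delta^{-|\beta|}$ for $|\beta|\leq m-1$,
$i=1,2$.

The \underline{refinements} $\Gamma_l$ are the shape fields defined
recursively as follows. A polynomial $P\in\Gamma_l(x,M)$ belongs to
$\Gamma_{l+1}(x,M)$ if for each $y\in E\setminus\{x\}$ there is
$P'\in\Gamma_l(y,M)$ with $|P-P'|_{x,|x-y|}\leq M$.
\end{definition}

We set
\[
N=\dim\Po,\qquad W=D\binom{m+n}{n+1}\leq mN,\qquad l_*=2W+3.
\]

\begin{theorem}\label{shape}
Let $\Gamma_0$ be a $(C_w,\dmax)$-convex shape field on $E$. Let $Q_0$ be a
cube of sidelength $\delta_0\leq\dmax$, let $x_0\in E$ lie in the concentric
cube $5Q_0$, and let $P_0\in\Gamma_{l_*}(x_0,M_0)$. Then there is
$F\in C^m(\R^n,\R^D)$ such that
\begin{itemize}
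\item $J_xF\in\Gamma_0(x,C_*M_0)$ for $x\in E\cap Q_0$, and
\item $|\partial^\beta(F-P_0)|\leq C_*M_0\delta_0^{m-|\beta|}$ on $Q_0$, for
$|\beta|\leq m$.
\end{itemize}
The constant $C_*$ depends only on $m,n,D,C_w$.
\end{theorem}

\begin{theorem}\label{fp}
Let $\Gamma_0$ be a $(C_w,1)$-convex shape field on $E$, let $M_0>0$, and let
$k^\#=(N+1)^{l_*}$. Assume that whenever $S\subset E$ and $\#(S)\leq k^\#$,
some $F^S\in C^m(\R^n,\R^D)$ satisfies $\|F^S\|\leq M_0$ and
$J_xF^S\in\Gamma_0(x,M_0)$ on $S$. Then some $F\in C^m(\R^n,\R^D)$ satisfies
$\|F\|\leq C_*M_0$ and $J_xF\in\Gamma_0(x,C_*M_0)$ on $E$, with $C_*$
depending only on $m,n,D,C_w$.
\end{theorem}

For $D=1$ these contain Theorems 6 and 7 of \cite{FIL}. The number $l_*$ of
refinements is now at most $2mN+3$. In \cite{FIL} it is about three times the
number of monotonic sets of multiindices, and there are at least
$2^{\binom{n+m-2}{n-1}}$ such sets. On the other hand, one of our constants
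comes from compactness, so we give no explicit bound for $C_*$.

As far as we know, the argument of \cite{FIL} has been the only route to these
theorems. Fefferman and Guill\'en Pegueroles \cite{FG} turned it into an
algorithm. Jiang, Luli and O'Neill \cite{JLO} took the scalar theorem as their
starting point, deduced a vector-valued version, and lowered $k^\#$ to $2^N$.
Carruth, Frei-Pearson, Israel and Klartag \cite{CFIK} found a coordinate-free
proof of the basic finiteness principle, made quantitative in \cite{CFI}.
That proof treats prescribed values, where the relevant convex sets are
comparable to translates of symmetric ones. General shape fields have no such
symmetry.

Our proof runs as follows. To a set $\A$ of derivatives we attach an integer
weight $w(\A)\in[0,W]$. We call $\Gamma_l$ thick in the directions $\A$, at a
given point and scale, if a certain determinant is bounded below. We show by
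downward induction on the weight that thickness at $x_0$ yields a solution
near $x_0$. The induction step has three parts.
\begin{enumerate}
\item Thickness lets us choose admissible polynomials $P^y$, for $y\in E$ near
$x_0$, which all have the same derivatives in $\A$.
\item Each such $y$ has a stopping radius $r(y)$. At scales above $r(y)$, the
derivatives in $\A$ control the distance from $P^y$ to any other admissible
polynomial. At scales below $r(y)$, the set of admissible polynomials is thick
around $P^y$ with a strictly larger weight. This comes from choosing a largest
minor in one matrix (Lemma~\ref{stop}).
\item We work near $x$ at a scale comparable to $\min_y(r(y)+|x-y|)$. By the
first half of the dichotomy, the $P^y$ are consistent at that scale. By the
second half, the induction hypothesis provides local solutions. We patch them
together.
\end{enumerate}

The gain comes from two changes. First, weights and determinants replace the
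total order on sets of multiindices, the weak bases, and the Rescaling and
Relabeling Lemmas of \cite{FIL}. Second, we stop at each point separately,
using the polynomial $P^y$ already chosen there. So there is no
Calder\'on--Zygmund decomposition, no need to transport two bases at once, and
no second family of polynomials to be reconciled with the $P^y$. That
reconciliation is the delicate ``Case 2'' of \cite{FIL}.

Much of the framework is inherited. The plan of inducting on a set of free
derivatives and patching local solutions, the use of monotonic sets, and the
Helly argument in Part III are Fefferman's \cite{F1}; the convexity hypothesis
descends from \cite{F2}. Lemma~\ref{mix}, the use of convexity to multiply by
monomials, and the averaging in Section~\ref{aux} adapt arguments of
\cite{FIL}. The two conditions in the proof of Lemma~\ref{stop} correspond to
the two lemmas on auxiliary polynomials there. The scaled norms and the use of
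ideals and compactness follow \cite{CFIK}, and a polynomial bound on the depth
of the induction was obtained for prescribed values in \cite{CFI}. Leading
monomials and maximal minors are classical tools. Regularizing a stopping
radius by a minimum as above is a standard device, used for instance in
\cite{DS}.

The subject begins with Whitney \cite{Wh}. We refer to \cite{FIL} for its
history, and to Fefferman and Shvartsman \cite{FS} for Lipschitz selection on
arbitrary metric spaces.

\part{Shape Fields and Thickness}

\section{Notation and Preliminaries}

In Parts I and II we fix a $(C_w,\dmax)$-convex shape field $\Gamma_0$ on $E$.
The letters $c,C$ denote positive constants that depend only on $m,n,D,C_w$
and on those of the parameters $l,j,L$ that occur in the statement being
proved. Their values may change from line to line. We write $B(x,r)$ for an
open ball.

Let $\M$ be the set of pairs $a=(\alpha,i)$, where $\alpha$ is a multiindex
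with $|\alpha|\leq m-1$ and $1\leq i\leq D$. Write $|a|=|\alpha|$ and
$a+\gamma=(\alpha+\gamma,i)$. The \underline{coordinates} of $P\in\Po$ at
$(x,\delta)$ are the numbers
\[
[P]_a^{x,\delta}=\delta^{|\alpha|-m}\,\partial^\alpha P^{(i)}(x)
\qquad(a\in\M),
\]
where $P^{(i)}$ is the $i$th component of $P$. Their largest modulus is
$|P|_{x,\delta}$. For $\A\subset\M$, let $|P|^\A_{x,\delta}$ be the largest
modulus among the coordinates with $a\in\A$, or zero if $\A=\emptyset$.
Directly from the definition and from Taylor's formula,
\begin{align}
s^{-1}|P|_{x,\delta}\leq|P|_{x,s\delta}&\leq s^{-m}|P|_{x,\delta}
&&\text{if }0<s\leq1,\label{scale}\\
\big|[P]_a^{y,\delta}-[P]_a^{x,\delta}\big|
&\leq C\,\frac{|x-y|}{\delta}\,|P|_{x,\delta}
&&\text{if }|x-y|\leq\delta.\label{move}
\end{align}
Combining these, we get an estimate that we shall often use without comment:
\begin{equation}\label{compare}
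|P|_{y,\delta'}\leq C(\kappa)\,|P|_{x,\delta}
\qquad\text{if }\delta+|x-y|\leq\kappa\delta'.
\end{equation}
By \eqref{scale}, given $P\in\Gamma_{l+1}(x,M)$ and $y\in E$, there is
$P'\in\Gamma_l(y,M)$ with
\begin{equation}\label{transport}
|P-P'|_{x,\delta}\leq M|x-y|/\delta
\qquad\text{for all positive }\delta\geq|x-y|.
\end{equation}
We call $P'$ a \underline{transport} of $P$ to $y$. If $y=x$, then $P'=P$.

The \underline{weight} of $\A\subset\M$ is
\[
w(\A)=\sum_{a\in\A}(m-|a|)=\sum_{p=0}^{m-1}\#\{a\in\A:|a|\leq p\}.
\]
Thus $0\leq w(\A)\leq w(\M)=W$. The set $\A$ is \underline{monotonic} if
$a\in\A$ and $a+\gamma\in\M$ imply $a+\gamma\in\A$. In that case Taylor's
formula shows that
\begin{equation}\label{mono}
\text{if }|P|^\A_{x,\delta}=0\text{ for one pair }(x,\delta),
\text{ then this holds for all pairs.}
\end{equation}

\section{Mixing and Patching}

We begin by putting the convexity hypothesis in a convenient form, and passing
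it to the refinements.

\begin{lemma}[Mixing]\label{mix}
Let $l\geq0$, $L\geq1$, $x\in E$ and $0<\delta\leq\dmax$. Let $\varphi$ be a
smooth real function on $\R^n$ with
$|\partial^\beta\varphi|\leq L\delta^{-|\beta|}$ for $1\leq|\beta|\leq m$, and
put $\theta=\sin^2\varphi$. If $P_1,P_2\in\Gamma_l(x,L)$ and
$|P_1-P_2|_{x,\delta}\leq L$, then
\[
P:=J_x\big(P_1+\theta(P_2-P_1)\big)\in\Gamma_l(x,C).
\]
\end{lemma}

\begin{proof}
For $l=0$, apply the definition of convexity with $q_1=J_x\cos\varphi$ and
$q_2=J_x\sin\varphi$, at scale $\delta/C_1$ and with $M=C_1^mL$. Its
hypotheses hold for a large enough $C_1\geq 1$, since $|q_i(x)|\leq1$.

Assume the lemma for $l$ and all $L$, and let $P_1,P_2\in\Gamma_{l+1}(x,L)$.
Then $P\in\Gamma_l(x,C)$. Given $y\in E$ with $d=|x-y|>0$, we must find
$P'\in\Gamma_l(y,C)$ with $|P-P'|_{x,d}\leq C$. Let $P_1',P_2'$ be transports
of $P_1,P_2$ to $y$.

If $d>\delta$, then $|P-P_1|_{x,d}\leq|P-P_1|_{x,\delta}\leq C$ by Leibniz's
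rule, and we take $P'=P_1'$.

If $d\leq\delta$, then $|P_1'-P_2'|_{x,\delta}\leq3L$. Put
$G=P_1'+\theta(P_2'-P_1')$ and $P'=J_yG$. The lemma for $l$, applied at $y$,
gives $P'\in\Gamma_l(y,C)$. The derivatives of $G$ of order $m$ are bounded by
$C$ on $B(x,\delta)$, so $|J_xG-P'|_{x,d}\leq C$ by Taylor's theorem. Finally,
\[
P-J_xG=J_x\big((1-\theta)(P_1-P_1')+\theta(P_2-P_2')\big),
\]
and $|\partial^\beta\theta|\leq Cd^{-|\beta|}$ for $|\beta|\le m$. Hence
$|P-J_xG|_{x,d}\leq C$.
\end{proof}

\begin{definition}
A polynomial $P\in\Po$ is \underline{$L$-solvable} on a ball $B$ of radius $r$
if there is a smooth $F:\R^n\to\R^D$ such that
\[
|\partial^\beta(F-P)|\leq Lr^{m-|\beta|}\ \text{ on }B\ \ (|\beta|\leq m),
\qquad J_yF\in\Gamma_0(y,L)\ \text{ for }y\in E\cap B.
\]
\end{definition}

\begin{lemma}[Patching]\label{patch}
Let $U\subset\R^n$ and $L\geq1$. Let $\rho:U\to(0,\dmax]$ be
$\frac13$-Lipschitz with $\inf\rho>0$, and put $B_x=B(x,\rho(x))$. Suppose that
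polynomials $R_x\in\Po$ $(x\in U)$ satisfy:
\begin{itemize}
\item[(a)] $R_x$ is $L$-solvable on $B_x$;
\item[(b)] $|R_x-R_{x'}|_{x,\rho(x)}\leq L$ whenever $B_x$ meets $B_{x'}$.
\end{itemize}
Then there is a smooth $F:\R^n\to\R^D$, compactly supported if $U$ is bounded,
such that for every $x\in U$,
\begin{equation}\label{good}
|\partial^\beta(F-R_x)(x)|\leq C\rho(x)^{m-|\beta|}\ \ (|\beta|\leq m),
\qquad J_xF\in\Gamma_0(x,C)\ \text{ if }x\in E.
\end{equation}
\end{lemma}

\begin{proof}
By the Lipschitz condition, two balls $B_x$, $B_{x'}$ that meet have radii
within a factor $2$ of each other. Choose a maximal family of points
$x_1,x_2,\dots\in U$ for which the concentric balls $\frac16B_{x_i}$ are
disjoint, and write $B_i=B_{x_i}$. The family $(B_i)$ is locally finite, and
finite if $U$ is bounded. By maximality, the balls $\frac12B_i$ cover $U$. By
comparing volumes, each $x\in U$ lies in at most $C(n)$ of the $B_i$.

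Let $G_i$ be the function given by (a) on $B_i$. Choose
$\varphi_i\in C_c^\infty(B_i)$ equal to $\pi/2$ on $\frac12B_i$, with
$|\partial^\beta\varphi_i|\leq C\rho(x_i)^{-|\beta|}$ for $|\beta|\leq m$.
Define
\[
F_0=0,\qquad F_i=F_{i-1}+\sin^2\!\varphi_i\cdot(G_i-F_{i-1}).
\]
On each bounded set this sequence is eventually constant. Let $F$ be its
limit.

Fix $x\in U$. By (a) and (b), every $G_i$ with $x\in B_i$ satisfies
\eqref{good} at $x$. Choose $i_0$ with $x\in\frac12B_{i_0}$. Then
$F_{i_0}=G_{i_0}$ near $x$, so $F_{i_0}$ satisfies \eqref{good} at $x$. A later
step with $x\notin B_i$ changes nothing near $x$. A later step with $x\in B_i$
preserves \eqref{good}, with a larger constant: use Leibniz's rule for the
first assertion, and Lemma~\ref{mix} with $l=0$, $\delta=\rho(x)$ for the
second. There are at most $C(n)$ steps of this kind.
\end{proof}

\section{Thickness}

\begin{definition}
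Let $x\in E$, $\delta>0$, $P\in\Po$, $\A\subset\M$ and $L\geq1$. We say that
$\Gamma_l$ is \underline{$(\A,L)$-thick at $(x,\delta,P)$} if the convex set
\[
K_L=\{R\in\Gamma_l(x,L):|R-P|_{x,\delta}\leq L\}
\]
is nonempty, and there are $v_a\in K_L-K_L$ $(a\in\A)$ with
\[
\Big|\det\big([v_a]_b^{x,\delta}\big)_{a,b\in\A}\Big|\geq1/L.
\]
The empty determinant equals $1$.
\end{definition}

Thickness persists when $L$ increases. The next lemma lets us take $\A$
monotonic without losing weight.

\begin{lemma}\label{monotonic}
If $\delta\leq\dmax$ and $\Gamma_l$ is $(\A,L)$-thick at $(x,\delta,P)$, then
it is $(\A',C)$-thick there for some monotonic $\A'$ with $w(\A')\geq w(\A)$.
\end{lemma}

\begin{proof}
Put $u(p)=(p-x)/\delta$ and $X^\gamma v=J_x(u^\gamma v)$. We identify $\Po$
with $\R^\M$ through the coordinates at $(x,\delta)$. Then $X^\gamma$ is a
linear map independent of $x$ and $\delta$. It moves coordinate $a$ to position
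$a+\gamma$ and multiplies it by a positive number, discarding it if
$a+\gamma\notin\M$.

Let $v=P_2-P_1$ with $P_1,P_2\in K_L$, and let $|\gamma|\leq m-1$. Fix
$\chi\in C_c^\infty(B(0,1))$ with $0\leq\chi\leq1$ and $\chi=1$ near $0$. Apply
Lemma~\ref{mix} with
$\varphi=\arcsin\big(\frac12\pm\frac14\chi(u)u^\gamma\big)^{1/2}$. We find that
$\frac12(P_1+P_2)\pm\frac14X^\gamma v\in K_C$, and so
$\frac12X^\gamma v\in K_C-K_C$. It is therefore enough to prove the following
statement about vectors in $\R^\M$.
\begin{itemize}
\item[$(*)$] Let $v_a$ $(a\in\A)$ have entries of modulus at most $2L$, and let
their minor in the rows $\A$ have modulus at least $1/L$. Then the matrix with
columns $X^\gamma v_a$ $(a\in\A,\ |\gamma|\leq m-1)$ has a minor of modulus at
least $c$ whose row set $\A'$ is monotonic and satisfies $w(\A')\geq w(\A)$.
\end{itemize}
The families $(v_a)$ in $(*)$ form a compact set. The largest modulus of a
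minor of the required kind is a continuous function on that set. So we need
only find one such minor that is nonzero.

Let $I$ be the span of the $X^\gamma v_a$. It is invariant under every
$X^\gamma$. Order $\M$ by $|a|$, breaking ties lexicographically in
$(\alpha,i)$. Define the \underline{leading index} of a nonzero vector to be
the position of its first nonzero coordinate, and let $\A'$ be the set of
leading indices of nonzero vectors in $I$. If $v$ has leading index $b$ and
$b+\gamma\in\M$, then $X^\gamma v$ has leading index $b+\gamma$. Hence $\A'$ is
monotonic.

A basis of $I$ in echelon form shows that $I$ projects bijectively onto
$\R^{\A'}$, so some minor in the rows $\A'$ is nonzero. The same basis shows
that the projection of $I$ to the coordinates of order at most $p$ has
dimension $\#\{b\in\A':|b|\leq p\}$. This dimension is at least
$\#\{a\in\A:|a|\leq p\}$, because $I$ projects onto $\R^\A$. Summing over $p$
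gives $w(\A')\geq w(\A)$.
\end{proof}

\section{The Stopping Radius}

The following dichotomy is the heart of the proof. It concerns a single convex
set, and it uses only ordinary convexity.

\begin{lemma}[Stopping Radius]\label{stop}
Let $y\in E$, $\delta_0>0$, $\A\subset\M$, $l\geq0$ and $L\geq1$. Suppose that
$P\in\Po$ and $h_a\in\Po$ $(a\in\A)$ satisfy
\begin{gather}
\big([h_a]_b^{y,\delta_0}\big)_{a,b\in\A}\text{ is the identity matrix,}
\qquad|h_a|_{y,\delta_0}\leq L,\label{basis}\\
P+h\in\Gamma_l(y,L)\quad\text{for all }h\in H:=\operatorname{span}\{h_a\}
\text{ with }|h|_{y,\delta_0}\leq1/L.\label{disc}
\end{gather}
Then there is $r\in[0,\delta_0]$ with the following properties.
\begin{itemize}
\item[(A)] If $r<\delta\leq\delta_0$, then
$|R-P|_{y,\delta}\leq C\big(1+|R-P|^\A_{y,\delta}\big)$ for all
$R\in\Gamma_l(y,L)$.
\item[(B)] If $0<\delta<r$, then $\Gamma_l$ is $(\A',C)$-thick at
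$(y,\delta,P)$ for some $\A'$ with $w(\A')>w(\A)$.
\end{itemize}
\end{lemma}

\begin{proof}
We drop $y$ from the norms and coordinates, and write $\Gamma=\Gamma_l(y,L)$,
$k=\#(\A)$ and $\Lambda=k!\,L^k$. Note that $P\in\Gamma$. Since
$|h|_{\delta_0}\leq|h|_\delta$ for $\delta\leq\delta_0$, condition
\eqref{disc} holds also with any smaller scale in place of $\delta_0$.

For $\delta=s\delta_0$, $0<s\leq1$, put $h_a^\delta=s^{m-|a|}h_a$. The
coordinates of these polynomials at scale $\delta$ form the $\M\times\A$ matrix
\begin{equation}\label{matrix}
T^\delta_{ba}=[h_a^\delta]_b^\delta=s^{|b|-|a|}\,T^{\delta_0}_{ba}.
\end{equation}
Its rows indexed by $\A$ form the identity matrix. Consider two conditions on
$\delta$:
\begin{itemize}
\item[(i)] every entry of $T^\delta$ has modulus at most $\Lambda$;
\item[(ii)] if $R\in\Gamma$ and $|R-P|^\A_\delta=0$, then $|R-P|_\delta\leq1$.
\end{itemize}
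If either fails at some scale, it fails at all smaller scales. For (ii) this
follows from \eqref{scale}. For (i), an offending entry must have $|b|<|a|$ by
\eqref{basis} and \eqref{matrix}, so it grows as $s$ decreases. Let $r$ be the
supremum of the $\delta\in(0,\delta_0]$ at which (i) or (ii) fails, with $r=0$
if there are none.

\emph{Proof of \textup{(A)}.} Here (i) and (ii) both hold. Let $R\in\Gamma$
and $Z=R-P$. Put $h=\sum_{a\in\A}[Z]_a^\delta\,h_a^\delta$. Then
$|Z-h|_\delta^\A=0$, and $|h|_\delta\leq k\Lambda|Z|_\delta^\A$ by (i). With
$\tau=1+L|h|_\delta$ we have $P-h/\tau\in\Gamma$, and hence
\[
P+\frac{Z-h}{1+\tau}
=\frac1{1+\tau}\,R+\frac\tau{1+\tau}\Big(P-\frac h\tau\Big)\in\Gamma.
\]
Now (ii) gives $|Z-h|_\delta\leq1+\tau$. Thus
$|Z|_\delta\leq2+(L+1)k\Lambda|Z|^\A_\delta$.

\emph{Proof of \textup{(B)}.} Here (i) or (ii) fails. Let $K_L$ be the set in
the definition of thickness at $(y,\delta,P)$. It contains $P$, and it
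contains $P+h$ whenever $h\in H$ and $|h|_\delta\leq1/L$.

Suppose (i) fails. Choose a set $\A'$ of $k$ rows for which the corresponding
minor of $T^\delta$ has the largest modulus. An offending entry
$T^\delta_{ba}$ is, up to sign, the minor in the rows
$(\A\setminus\{a\})\cup\{b\}$. So by \eqref{matrix} and \eqref{basis},
\[
\Lambda<|\det T^\delta_{\A'}|
=s^{w(\A)-w(\A')}\,|\det T^{\delta_0}_{\A'}|
\leq s^{w(\A)-w(\A')}\Lambda .
\]
As $s\leq1$, this forces $w(\A')>w(\A)$. By Cramer's rule and maximality, the
entries of $T^\delta(T^\delta_{\A'})^{-1}$ have modulus at most $1$. The
columns of this matrix are the coordinates of polynomials $g_b\in H$
$(b\in\A')$ with $|g_b|_\delta\leq1$. The polynomials $g_b/L$ lie in
$K_L-K_L$, and their determinant in the rows $\A'$ is $L^{-k}$.

Suppose (i) holds and (ii) fails. Moving an offending $R$ along the segment
toward $P$, we get $R\in\Gamma$ with $|R-P|^\A_\delta=0$ and
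$|R-P|_\delta=1$. Choose $b$ with $|[R-P]_b^\delta|=1$. Then $b\notin\A$, so
$\A'=\A\cup\{b\}$ has larger weight than $\A$. The polynomials $R-P$ and
$h_a^\delta/(L\Lambda)$ $(a\in\A)$ lie in $K_L-K_L$. Their matrix in the rows
$\A'$ is triangular, with determinant $\pm(L\Lambda)^{-k}$.
\end{proof}

\part{The Main Lemma}

\section{Statement and Setup}

We prove the following by induction on $j=0,1,\dots,W+1$.

\begin{mainlemma}
For each $L\geq1$ there are $\epsilon\in(0,1)$ and $C\geq1$, depending only on
$L,m,n,D,C_w$, for which the following holds. Let $x_0\in E$,
$0<\delta_0\leq\dmax$ and $P_0\in\Po$. Suppose that $\Gamma_{2j}$ is
$(\A,L)$-thick at $(x_0,\delta_0,P_0)$ for some $\A$ with $w(\A)>W-j$. Then
$P_0$ is $C$-solvable on $B(x_0,\epsilon\delta_0)$.
\end{mainlemma}

For $j=0$ there is nothing to prove, since no set has weight greater than $W$.

Let $j\geq1$, and assume the Main Lemma for $j-1$. Let
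$x_0,\delta_0,P_0,\A,L$ be as in the Main Lemma for $j$, and put $l=2j-2$. By
Lemma~\ref{monotonic}, after enlarging $L$ we may assume that $\A$ is
monotonic. For a small $\epsilon\leq\frac12$, to be fixed in the next section,
put
\[
U=B(x_0,\epsilon\delta_0),\qquad E'=E\cap B(x_0,2\epsilon\delta_0).
\]

\section{Auxiliary Polynomials}\label{aux}

\begin{lemma}\label{auxlemma}
If $\epsilon$ is a small enough constant, there are polynomials
$P^y\in\Gamma_{l+1}(y,L)$ $(y\in E')$ such that
\begin{gather}
|P^y-P_0|_{x_0,\delta_0}\leq C,\label{near}\\
|P^y-P^z|^\A_{x,\delta}=0\quad\text{for all }y,z\in E',\ x\in\R^n,\ \delta>0.
\label{same}
\end{gather}
Moreover, each $P^y$ satisfies the hypotheses of Lemma~\ref{stop} at
$(y,\delta_0)$, for suitable $h_a$ and with a constant $L_1\geq L$ in place of
$L$.
\end{lemma}

\begin{proof}
Let $K_L\subset\Gamma_{l+2}(x_0,L)$ and $v_a=P_a^+-P_a^-$, with
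$P_a^\pm\in K_L$, be as in the definition of thickness. Pick any $P^*\in K_L$,
let $k=\#(\A)$, and define an affine map $\Phi:\R^\A\to\Po$ by
\[
\Phi(t)=\frac1{k+1}\Big(P^*+\sum_{a\in\A}
\frac{(1+t_a)P_a^++(1-t_a)P_a^-}2\Big).
\]
It maps the cube $[-1,1]^\A$ into $K_L$, and
$\partial\Phi/\partial t_a=v_a/(2k+2)$.

For $y\in E'$, define $\Phi_y$ by the same formula, with $P^*$ and the
$P_a^\pm$ replaced by their transports to $y$. Then $\Phi_y$ maps the cube into
$\Gamma_{l+1}(y,L)$. By \eqref{transport},
$|\Phi_y(t)-\Phi(t)|_{x_0,\delta_0}\leq2L\epsilon$ on the cube. Consider the
affine maps $\Psi_y:\R^\A\to\R^\A$ given by
\[
\Psi_y(t)=\big([\Phi_y(t)-\Phi(0)]_a^{y,\delta_0}\big)_{a\in\A}.
\]
The map $\Psi_{x_0}$ is linear, with entries of modulus at most $C$ and
determinant of modulus at least $c$. By \eqref{move},
$|\Psi_y-\Psi_{x_0}|\leq C\epsilon$ on the cube. These constants do not depend
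on $\epsilon$. So we can fix $\epsilon$ so small that the linear part
$\Psi_y'$ has an inverse of norm at most $C$, and $\Psi_y(t_y)=0$ for some
$t_y\in[-\frac12,\frac12]^\A$.

Set $P^y=\Phi_y(t_y)$. Then \eqref{near} holds. Also
$|P^y-\Phi(0)|^\A_{y,\delta_0}=0$, which gives \eqref{same} by \eqref{mono}.

Let $\Phi_y'$ be the linear part of $\Phi_y$, and set
$h_a=\Phi_y'(\Psi_y')^{-1}e_a$, where $(e_a)$ is the standard basis of
$\R^\A$. These satisfy \eqref{basis} with a constant $C$. Any $h$ in their
span equals $\Phi_y't$ for some $t$ with $|t|\leq C|h|_{y,\delta_0}$. Hence, if
$|h|_{y,\delta_0}\leq c$, then
$P^y+h=\Phi_y(t_y+t)\in\Gamma_{l+1}(y,L)\subset\Gamma_l(y,L)$. This gives
\eqref{disc}.
\end{proof}

\section{Consistency}

For $y\in E'$, let $r(y)\in[0,\delta_0]$ be the radius that Lemma~\ref{stop}
assigns to $P^y$. Fix $d\in(0,\delta_0]$ smaller than all distances between
distinct points of $E$. For $x\in U$, define
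\[
\Delta(x)=\min_{z\in E'}\big(d+r(z)+|x-z|\big).
\]
This function is $1$-Lipschitz, and $d\leq\Delta\leq3\delta_0$ because
$x_0\in E'$. Let $y(x)$ be a point of $E'$ nearest to $x$, so that
$|x-y(x)|\leq\Delta(x)$. Put $R_x=P^{y(x)}$.

\begin{lemma}\label{consistent}
If $x,x'\in U$ and $|x-x'|\leq\Delta(x)$, then
$|R_x-R_{x'}|_{x,\Delta(x)}\leq C$.
\end{lemma}

\begin{proof}
Let $z$ attain the minimum that defines $\Delta(x)$, and put
$\delta=4\Delta(x)$. Then $\delta>r(z)$. Let $y$ be $y(x)$ or $y(x')$. Since
$|x'-y(x')|\leq|x'-y(x)|\leq2\Delta(x)$, we have $|y-z|\leq\delta$ in both
cases. By \eqref{compare}, it suffices to show that
$|P^y-P^z|_{z,\delta}\leq C$.

If $\delta>\delta_0$, this follows from \eqref{near}. Otherwise let
$R\in\Gamma_l(z,L)$ be a transport of $P^y$ to $z$, so that
$|R-P^y|_{z,\delta}\leq C$. By \eqref{same},
\[
|R-P^z|^\A_{z,\delta}=|R-P^y|^\A_{z,\delta}\leq C.
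\]
Lemma~\ref{stop}(A) gives $|R-P^z|_{z,\delta}\leq C$, and the triangle
inequality finishes the proof.
\end{proof}

\section{Completing the Induction}

Let $L'$ be the constant in Lemma~\ref{stop}(B), as applied to the $P^y$. Let
$\epsilon',C'$ be the constants in the Main Lemma for $j-1$ with $L'$ in place
of $L$. Put
\[
\eta=\min\{\epsilon/3,\ \epsilon'/4\}\leq1/6,\qquad
\rho(x)=\eta\Delta(x),\qquad B_x=B(x,\rho(x)).
\]
We check the hypotheses of Lemma~\ref{patch}. The function $\rho$ is
$\frac13$-Lipschitz, and $\eta d\leq\rho\leq\epsilon\delta_0$. In particular
$E\cap B_x\subset E'$. If $B_x$ meets $B_{x'}$, then
$|x-x'|\leq3\rho(x)\leq\Delta(x)$. So (b) follows from Lemma~\ref{consistent}
and \eqref{scale}.

To check (a), fix $x\in U$ and let $y=y(x)$. If $B_x$ contains any point of
$E$, then it contains $y$. So if $\#(E\cap B_x)\leq1$, the function $F=P^y$
shows that $R_x$ is $L$-solvable on $B_x$.

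Suppose that $\#(E\cap B_x)\geq2$. Then $d<2\rho(x)$ and $|x-y|<\rho(x)$, so
\[
\Delta(x)\leq d+r(y)+|x-y|<r(y)+\tfrac12\Delta(x).
\]
Thus $\delta:=\frac12\Delta(x)<r(y)\leq\dmax$. By Lemma~\ref{stop}(B),
$\Gamma_{2(j-1)}$ is $(\A',L')$-thick at $(y,\delta,P^y)$ for some $\A'$ with
$w(\A')\geq w(\A)+1>W-(j-1)$. By the induction hypothesis, $P^y$ is
$C'$-solvable on $B(y,\epsilon'\delta)$. This ball contains $B_x$, since
$2\rho(x)=4\eta\delta\leq\epsilon'\delta$, and its radius is at most
$C\rho(x)$. Hence $R_x=P^y$ is $C$-solvable on $B_x$.

Lemma~\ref{patch} now gives a smooth $F$ with $J_xF\in\Gamma_0(x,C)$ for
$x\in E\cap U$. By \eqref{good} and \eqref{near}, for $x\in U$ and
$|\beta|\leq m$,
\[
|\partial^\beta(F-P_0)(x)|
\leq|\partial^\beta(F-R_x)(x)|+|\partial^\beta(R_x-P_0)(x)|
\leq C\delta_0^{m-|\beta|}.
\]
Since $\epsilon$ is a fixed constant, $P_0$ is $C$-solvable on $U$. This proves
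the Main Lemma for $j$, and hence for all $j\leq W+1$. \qed

\section{Proof of Theorem~\ref{shape}}

If $P\in\Gamma_l(y,L)$, then $\Gamma_l$ is $(\emptyset,L)$-thick at
$(y,\delta,P)$ for every $\delta$. So the Main Lemma for $j=W+1$ gives the
following, with $\epsilon$ and $C$ depending only on $L,m,n,D,C_w$:
\begin{equation}\label{local}
\begin{gathered}
\text{if }P\in\Gamma_{2W+2}(y,L)\text{ and }0<\delta\leq\dmax,\text{ then }P
\text{ is $C$-solvable}\\
\text{on every ball of radius }\epsilon\delta/2\text{ that contains }y.
\end{gathered}
\end{equation}

We may assume that $M_0=1$. Indeed, replacing $\Gamma_0(x,M)$ by
$M_0^{-1}\Gamma_0(x,M_0M)$ preserves $(C_w,\dmax)$-convexity and commutes with
refinement.

Take $\epsilon$ from \eqref{local} with $L=1$, and let $U=Q_0$ and
$\rho\equiv\epsilon\delta_0/2$. For $x\in U$, if $B_x$ contains a point
$y\in E$, let $R_x\in\Gamma_{2W+2}(y,1)$ be a transport of $P_0$ to one such
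$y$. Otherwise let $R_x=P_0$. In both cases $R_x$ is $C$-solvable on $B_x$,
and $|R_x-P_0|_{x_0,\delta_0}\leq C$. So Lemma~\ref{patch} applies, and the
compactly supported function it produces has the two required properties. \qed

\part{Applications}

\section{The Finiteness Principle for Shape Fields}

We use Helly's theorem \cite{Ro}: finitely many convex subsets of an
$N$-dimensional real vector space have a common point if every $N+1$ or fewer
of them do.

\begin{proof}[Proof of Theorem~\ref{fp}]
As before, we may assume that $M_0=1$. For $S\subset E$, let $\F(S)$ be the
convex set of all $F\in C^m(\R^n,\R^D)$ with $\|F\|\leq1$ and
$J_zF\in\Gamma_0(z,1)$ for $z\in S$. For $x\in E$, put
\[
G_l(x)=\bigcap_{S\subset E,\ \#(S)\leq(N+1)^l}\{J_xF:F\in\F(S)\}.
\]
We have $\F(S\cup S')=\F(S)\cap\F(S')$. So the hypothesis and Helly's theorem
show that $G_{2W+2}(x)\neq\emptyset$.

Let $L=L(m,n)\geq1$ be a constant for which Taylor's theorem gives
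$|J_xF-J_yF|_{x,|x-y|}\leq L\|F\|$. We claim that
$G_l(x)\subset\Gamma_l(x,L)$. For $l=0$, take $S=\{x\}$. Assume the claim for
$l$, and let $P\in G_{l+1}(x)\subset G_l(x)$ and $y\in E\setminus\{x\}$. Any
$N+1$ of the convex sets
\[
\{J_yF:F\in\F(S),\ J_xF=P\}\qquad(S\subset E,\ \#(S)\leq(N+1)^l)
\]
have a common point, because $P\in G_{l+1}(x)$. Hence they all have a common
point $P'$. Then $P'\in G_l(y)\subset\Gamma_l(y,L)$ and
$|P-P'|_{x,|x-y|}\leq L$. This proves the claim.

For each $y\in E$, pick $P^y\in G_{2W+2}(y)$. Then
$P^y\in\Gamma_{2W+2}(y,L)$ and $|P^y|_{y,1}\leq1$. Take $\epsilon$ from
\eqref{local}, and let $U=\R^n$ and $\rho\equiv\epsilon/2$. Put $R_x=P^y$ for
some $y\in E\cap B_x$ if there is one, and $R_x=0$ otherwise. Then $R_x$ is
$C$-solvable on $B_x$, and $|R_x|_{x,1}\leq C$. Lemma~\ref{patch} gives the
required $F$.
\end{proof}

\section{Smooth Selection}

\begin{proof}[Proof of Theorem~\ref{selection}]
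(A) Put $\Gamma_0(x,M)=\{P\in\Po:P(x)\in K(x)\}$. This shape field is
$(1,1)$-convex, since the value of $q_1^2P_1+q_2^2P_2$ at $x$ is a convex
combination of $P_1(x)$ and $P_2(x)$. Apply Theorem~\ref{fp}.

(B) Mollification does not increase $\|F^S\|$, and it changes $F^S$ uniformly
by as little as we please. So, for any finite $E_0\subset\R^n$ and any
$\tau>0$, part (A) applies to the sets $K(x)+[-\tau,\tau]^D$, $x\in E_0$. Let
$Y$ be the ball $\{\|F\|\leq C^\#\}$ in $C^{m-1,1}(\R^n,\R^D)$. By the
Arzel\`a--Ascoli theorem, $Y$ is compact for locally uniform convergence. We
have just shown that its closed subsets
\[
\{F\in Y:F(x)\in K(x)+[-\tau,\tau]^D\}\qquad(x\in\R^n,\ \tau>0)
\]
have the finite intersection property. Any $F$ in their intersection satisfies
$F(x)\in K(x)$ for all $x$, since $K(x)$ is closed.
\end{proof}

\section{Nonnegative Interpolation}

\begin{proof}[Proof of Theorem~\ref{nonneg}]
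(B) As in \cite{FIL}, apply Theorem~\ref{selection}(B) with $K(x)=\{f(x)\}$
on $E$ and $K(x)=[0,\infty)$ off $E$.

(A) By (B), there is a nonnegative $F\in C^{m-1,1}(\R^n)$ with $\|F\|\leq C$
and $F=f$ on $E$. We make it smooth. Let $P^y=J_yF$ for $y\in E$. Since $E$ is
finite, there are $\tau>0$ and a smooth $h\geq0$ with $\|h\|\leq1$ such that
$h(x)=\tau|x-y|^2$ near each $y\in E$.

We claim that $P^y+h\geq0$ near $y$. If $m\geq3$, this follows from
$P^y(x)\geq F(x)-C|x-y|^m\geq-C|x-y|^m$. If $m\leq2$, then either $f(y)>0$, or
$y$ is a minimum of $F$ and $P^y=0$. The claim holds in both cases.

Choose $t\in(0,1]$ so that the balls $B(y,t)$, $y\in E$, are disjoint and
$P^y+h\geq0$ on $B(y,t)$. Choose $\chi_y\in C_c^\infty(B(y,t))$ with
$0\leq\chi_y\leq1$, $\chi_y(y)=1$ and
$|\partial^\beta\chi_y|\leq Ct^{-|\beta|}$ for $|\beta|\leq m$. Let
$\tilde F\geq0$ be a mollification of $F$ at radius $t^m$. Then
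$\|\tilde F\|\leq C$, and $|\partial^\beta(\tilde F-F)|\leq Ct^m$ for
$|\beta|\leq m-1$. With Taylor's theorem, this gives
$|\partial^\beta(\tilde F-P^y)|\leq Ct^{m-|\beta|}$ on $B(y,t)$ for
$|\beta|\leq m$. Set
\[
G=h+\tilde F+\sum_{y\in E}\chi_y(P^y-\tilde F)
=\sum_{y\in E}\chi_y(P^y+h)+\Big(1-\sum_{y\in E}\chi_y\Big)(\tilde F+h).
\]
The first expression shows that $G$ is smooth and $\|G\|\leq C$. The second
shows that $G\geq0$ on $\R^n$ and $G=f$ on $E$.
\end{proof}

\end{document}
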